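# A short proof that every total plane field on a closed 3-manifold is homotopic to a total foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka, Dufraine and Noda proved that every triple of independent cooriented plane fields on a closed 3-manifold is homotopic to a triple of foliations. We give a short proof. It starts from one explicit periodic coframe on ℝ³ and uses only cutting and pasting. In particular, it does not use Herman's theorem on circle diffeomorphisms.

## 1. Introduction

Everything is $C^\infty$. A *total plane field* on a 3-manifold is a triple of cooriented plane fields whose intersection is zero at every point. It is defined by a coframe, that is, by three pointwise independent 1-forms, each unique up to a positive factor. We use the same letter for the triple and the coframe. A *total foliation* is a total plane field whose three members are integrable.

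**Theorem.** *Every total plane field on a closed 3-manifold is homotopic, through total plane fields, to a total foliation.*

### Previous work

Wood [W] proved the analogous statement for one plane field. Hardorp [Ha] proved that every closed orientable 3-manifold has a total foliation, without control of the homotopy class. The Theorem is due to Asaoka, Dufraine and Noda [ADN], and I know of no other proof.

The main part of their proof constructs total foliations of $T^2\times[0,1]$ in which two foliations intersect along a prescribed braid, with prescribed holonomy and rotation [ADN, §3.2]. The construction leaves holes. These are filled using a consequence of Herman's theorem [He]: every orientation-preserving circle diffeomorphism is the product of a rotation and a conjugate of a rotation.

### What is new

The statement is that of [ADN]. The proof has three new simplifications.

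1. **One formula replaces the main construction.** The forms $dx_i+\chi(x_i)\,d(x_1+x_2+x_3)$ define a total foliation of the 3-torus that permits surgery along circles in all three coordinate directions. Cutting and regluing by shears then produces every braid (§3). No holonomy has to be prescribed or corrected, so Herman's theorem is not needed.
2. **The gluing map is explicit.** A two-case formula gives a Dehn twist preserving both boundary foliations (Lemma 1). It replaces the isotopy argument of [ADN, §2.2].
3. **Framings are never adjusted.** Every required surgery is performed in one step, by gluing in the exterior of an unknot (§4).

The plan of cutting and pasting totally foliated solid tori along a braid is Hardorp's. From [ADN] I take the use of the trefoil and of even surgeries, the decomposition of a half twist into horizontal and vertical moves, and the use of plugs and mirror images to correct the degree. No result of [Ha] or [ADN] is assumed.

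### Classical facts used

Besides elementary facts about knots and Dehn surgery, we use the following. None of them concerns foliations.

**(A)** Every link in $S^3$ is isotopic to a closed braid (Alexander [A]).

**(K)** Let $M$ be a closed connected oriented 3-manifold with a spin structure. Then $M$ is obtained by surgery with even integer coefficients on a link in $S^3$, in such a way that the spin structures of $M$ and $S^3$ agree on the link exterior (Kaplan [K]; see [GS, §5.7]).

**(T)** Let $A,B$ be right-handed Dehn twists about two curves meeting once in a one-holed torus. The open book with monodromy $AB$ is $S^3$, with binding a trefoil [R, §10.I]. Relative to the boundary, $(AB)^6$ is isotopic to the Dehn twist about the boundary [FM, Prop. 4.12].

**(H)** Let $\gamma,\tau$ be positively oriented coframes on a closed connected oriented 3-manifold $M$. Write $\gamma=g\tau$ with $g:M\to GL_3^+(\mathbb R)$. They induce the same spin structure exactly when $g$ is trivial on $\pi_1$. In that case $g$ lifts to the universal cover, which is homotopy equivalent to $S^3$. Let $\deg(\gamma,\tau)$ be the degree of the lift. It is additive: $\deg(\gamma,\tau')=\deg(\gamma,\tau)+\deg(\tau,\tau')$. If it vanishes, then $\gamma$ and $\tau$ are homotopic, by Hopf's theorem [M, §7].

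An *isomorphism* of total foliations is a diffeomorphism carrying one triple of foliations to the other. It may permute them and reverse coorientations. We always attach a new piece along a single torus, so its labels and coorientations can be chosen to match those already present.

## 2. Tubes

Fix a smooth function $\chi:\mathbb R\to(-\frac13,\frac13)$ of period $\frac12$ such that

$$x\chi(x)>0\ \text{ for }0<|x|<\tfrac14,\qquad \chi(x)=x^3e^{-1/x^2}\ \text{ near }0 .$$

Let $\varphi_t$ be the flow of $-\chi(x)\partial_x$ on $J=(-\frac14,\frac14)$. It contracts $J$ towards $0$. Since $\chi$ is flat at $0$, each $\varphi_t$ is infinitely tangent to the identity there. Put $\Phi_t=\varphi_t\times\varphi_t$ and $r=\sqrt{x^2+y^2}$.

Every orbit of $\Phi_t$ in $J^2\setminus\{0\}$ crosses each circle $r=\text{const}<\frac14$ exactly once, transversally. Hence

$$H=(J^2\setminus\{0\})/\Phi_1$$

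is a torus. It carries the two foliations $\ker dx$ and $\ker dy$, and the circle action $t\mapsto\Phi_{-t}$. Let $\lambda\in H_1(H)$ be the class of an orbit, and let $\mu$ be the class of a circle around the origin.

**Lemma 1.** *For every $k\in\mathbb Z$ and either sign, there is a diffeomorphism of $H$ that preserves the pair of foliations, commutes with the circle action, and induces $\lambda\mapsto\lambda$, $\mu\mapsto\pm\mu+k\lambda$.*

*Proof.* The *swap* $(x,y)\mapsto(y,x)$ fixes $\lambda$ and reverses $\mu$. Next define

$$D(x,y)=\begin{cases}(\varphi_1(x),y)&\text{if }x>0\text{ and }y>0,\\ (x,y)&\text{otherwise.}\end{cases}$$

This bijection commutes with every $\Phi_t$, so it induces a bijection of $H$.

Let $\psi$ equal $\varphi_1$ on $[0,\frac14)$ and the identity on $(-\frac14,0]$. By flatness, $\psi$ is a diffeomorphism. Near the positive $y$-axis, $D(x,y)=(\psi(x),y)$. Near the positive $x$-axis, $D(x,y)=(x,\psi^{-1}(y))$ modulo $\Phi_1$. So $D$ induces a diffeomorphism of $H$ preserving both foliations.

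A circle around the origin, starting at a point $p$ of the positive $x$-axis, is sent to a path winding once from $\Phi_1(p)$ to $p$. Thus $D_*\mu=\mu+\lambda$. Powers of $D$ and the swap give all the required maps. ∎

On $J^2\times\mathbb R/\mathbb Z$, with coordinates $(x,y,t)$, put

$$\alpha_1=dx+\chi(x)\,dt,\qquad \alpha_2=dy+\chi(y)\,dt,\qquad \alpha_3=a(r)\,dt-(1-a(r))\,dr .$$

Here $0\le a\le1$, $a=0$ near $\frac18$, and $a=1$ outside $[\frac1{10},\frac16]$. Thus $\alpha_3$ is a Reeb turbulization of $dt$.

Each form is integrable because it involves only two variables. The common kernel of $\alpha_1$ and $\alpha_2$ is spanned by

$$X=\partial_t-\chi(x)\partial_x-\chi(y)\partial_y .$$

Since $dt(X)=1$ and $dr(X)<0$ off the core, we have $\alpha_3(X)>0$. So $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ is a total foliation. Translations in $t$ are automorphisms of it. So is the swap, which reverses orientation.

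Let $V=\{r\le\frac18\}$. Near $\partial V$, the map $(x,y,t)\mapsto([\Phi_{-t}(x,y)],r)$ identifies $\alpha$ with the *product* total foliation of $H\times I$, where $I$ is an interval. This consists of the two foliations of $H$ multiplied by $I$, together with the tori $H\times\{\mathrm{pt}\}$.

Call a boundary torus *standard* if it is given such a product collar. Gluing two standard boundaries by a map from Lemma 1, using their collars, gives a smooth total foliation.

A *tube* in a totally foliated manifold is the image of $V$ under an isomorphism defined on a neighbourhood of $V$. Its core is framed by $\partial_x$, so $\mu$ is its meridian and $\lambda$ is its framing longitude. Both a tube and its exterior have standard boundary. Tubes named together are always disjoint.

**Lemma 2.** *Let $P$ be a solid torus with a total foliation defined near $\partial P$. Suppose that $\partial P$ is standard and that $\lambda$ is a longitude of $P$. Then some diffeomorphism $V\to P$ is an isomorphism near the boundary. In particular, the total foliation extends over $P$.*

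*Proof.* The meridian of $P$ is $\pm(\mu+k\lambda)$ for some $k$. Lemma 1 gives an isomorphism of collars taking meridian to meridian. Such a map extends to a diffeomorphism of the solid tori. ∎

**Lemma 3.** *Suppose that a knot $K$ in a totally foliated manifold has a neighbourhood with coordinates $(x,y,t)$, $t\in\mathbb R/\ell\mathbb Z$, in which $K=\{x=y=0\}$ and two of the foliations are $\ker\alpha_1$ and $\ker\alpha_2$. Then the third foliation can be changed in an arbitrarily small neighbourhood of $K$ so that this neighbourhood contains a tube with core $K$ and framing $\partial_x$.*

*Proof.* We make three changes of coordinates. Each preserves the form of the first two foliations and the framing.

First, the third foliation is transverse to $K$, so it cuts a thin neighbourhood into discs. Let $\sigma$ be the function that is constant on these discs and equals $t$ on $K$. Move each point along $X$ for the small time $\sigma-t$. This map fixes $K$, and its Jacobian there is $d\sigma(X)=1$. It carries the third foliation to $\ker dt$.

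Second, the function $h(x)=x/\sqrt{1+x^2\log\ell}$ satisfies $\ell\,\chi(h(x))=h'(x)\chi(x)$ near $0$. So pulling back by $(x,y,t)\mapsto(h(x),h(y),\ell t)$ reduces us to $\ell=1$.

Third, the map $(x,y,t)\mapsto(\Phi_T(x,y),t)$ preserves the kernels of $\alpha_1,\alpha_2,dt$. For large $T$, it sends $\{r\le\frac15\}$ into any given neighbourhood of $K$.

We may therefore assume that the total foliation is $(\alpha_1,\alpha_2,dt)$ on all of $\{r\le\frac15\}$. Now replace $dt$ by $\alpha_3$. ∎

## 3. Tubes along any braid

On $\mathbb R^3$, put $s=x+y+z$ and

$$\omega=\big(dx+\chi(x)\,ds,\quad dy+\chi(y)\,ds,\quad dz+\chi(z)\,ds\big).$$

Again each form involves only two variables. The determinant of $\omega$ is $1+\chi(x)+\chi(y)+\chi(z)>0$. So $\omega$ is a total foliation, invariant under integer translations.

Consider the circle $C=\{y=\frac12,\ z=0\}$ in $(\mathbb R/\mathbb Z)\times\mathbb R^2$. Lemma 3 applies to it in the coordinates $(y-\frac12,z,s)$. By a change within distance $\frac18$ of $C$, make $C$ the core of a tube $V_C$. Its framing is tangent to the level $z=0$. Fix $\varepsilon\in(0,\frac18)$ so that the annulus $\{|y-\frac12|\le\varepsilon,\ z=0\}$ lies in the interior of $V_C$.

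Let $\Sigma=\mathbb R^2/N\mathbb Z^2$, where $N$ is a positive integer. A *horizontal shear* of $\Sigma$ is a map

$$(x,y)\mapsto(x+u(y),\,y),$$

where $u:\mathbb R/N\mathbb Z\to\mathbb R/N\mathbb Z$ is smooth and takes integer values outside the $\varepsilon$-neighbourhood of $\mathbb Z+\frac12$. *Vertical shears* are defined by exchanging $x$ and $y$. Near each integer point, a shear is an integer translation.

Given shears $S_1,\dots,S_m$, cut $\Sigma\times\mathbb R/m\mathbb Z$ along each level $z=k$ and reglue by $S_k$. The result $Y$ is the mapping torus of $S_m\cdots S_1$. The $z$-segments over the integer points of $\Sigma$ join up to form a link in $Y$.

**Proposition 4.** *The manifold $Y$ has a total foliation in which every component of this link is the core of a tube with framing $\partial_x$.*

*Proof.* Use $\omega$ between the cuts. Consider one cut. By symmetry, assume that it lies at $z=0$ and that its shear is horizontal. The shear commutes with $x\mapsto x+1$. So, near this level, we may work with $x$ modulo $1$ and lift the result afterwards.

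Create the tube $V_C$ and its translates by integers in $y$. Modulo $1$, the shear is the identity outside the chosen annuli in these tubes. On each annulus it is a power of a Dehn twist.

Regluing along an annulus by the $j$-th power of a Dehn twist is Dehn surgery on its core, with new meridian $\mu\pm j\lambda$, where $\lambda$ is the longitude given by the annulus (Lickorish [L]). So the regluing changes only the interiors of the tubes. It turns each tube into a solid torus of which $\lambda$ is still a longitude. Lemma 2 extends the total foliation over these solid tori.

Doing this at every cut gives a total foliation of $Y$. Near the link it is still $\omega$. Along each component, measure $x$ and $y$ from the current integer point and put $t=x+y+z$. The first two forms of $\omega$ become $\alpha_1$ and $\alpha_2$, so Lemma 3 applies. ∎

For a component $K$ of a closed braid in $S^3$, let $n(K)$ be its number of strands. Let $\operatorname{wr}(K)$ be its writhe, the signed number of its self-crossings. The strands of $K$ are permuted cyclically, so the sign of this permutation is $(-1)^{n(K)-1}=(-1)^{\operatorname{wr}(K)}$. Hence **$\operatorname{wr}(K)+n(K)$ is odd**.

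**Proposition 5.** *For every closed braid $L$ in $S^3$, there is a total foliation of $S^3$ in which each component $K$ of $L$ is the core of a tube with framing $\operatorname{wr}(K)+n(K)$.*

*Proof.* Let $N$ be one more than the number of strands of $L$. The right-handed Dehn twists $A,B$ of $\Sigma$ about the circles $y=-\frac12$ and $x=-\frac12$ can be taken to be shears equal to the identity on the square $Q=[-\frac14,N-\frac34]^2$. For a word $\theta$ in $A^{\pm1},B^{\pm1}$, the mapping torus $Y_\theta$ contains $Q\times\mathbb R/\mathbb Z$. Write $t$ for the last coordinate.

*Step 1: For every closed $N$-strand braid in $Q\times\mathbb R/\mathbb Z$, some total foliation of $Y_\theta$ has tubes along its components, with framing $\partial_x$.*

Use the base points $p_j=(j,j)$, $0\le j<N$. Fix $j<N-1$. Choose a real-valued shear function $u$ with $u(j)=1$, $u(j+1)=-1$, and $u=0$ at the other integers modulo $N$. Perform successively the isotopies

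$$(x,y)\mapsto(x+c\,u(y),\,y),\qquad (x,y)\mapsto(x,\,y-c\,u(x)),\qquad 0\le c\le1 .$$

They move two of the base points as follows:

$$p_j\to(j+1,j)\to p_{j+1},\qquad p_{j+1}\to(j,j+1)\to p_j .$$

The other base points stay fixed. This is the standard half twist, and these half twists generate the braid group. Near each base point the isotopies are translations, so they preserve $\partial_x$.

Apply Proposition 4 to the shears spelling the braid, followed by those spelling $\theta$. The isotopies above identify $Y$ with $Y_\theta$. They carry the components through the $p_j$ to the required closed braid, with framing $\partial_x$.

*Step 2: One surgery turns a suitable $Y_\theta$ into $S^3$.*

Translate and rescale $x+iy$ to a coordinate $\zeta$ such that $\{|\zeta|\le3\}\subset\operatorname{int}Q$. Let $K_0=\{\zeta=0\}$. Let $\mu_0$ be its counterclockwise meridian and $\lambda_0$ its longitude in the $t$-direction.

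The exterior of $K_0$ is the mapping torus of $\theta$ on a one-holed torus. For $\theta=AB$, filling it along $\lambda_0$ gives $S^3$, by (T). Composing the monodromy with a boundary twist leaves this exterior unchanged up to diffeomorphism, and changes the slope $\lambda_0$ by $\pm\mu_0$. So for one of the two words $(AB)^7$ and $(AB)^{-5}$, filling along $\lambda_0+\mu_0$ gives $S^3$. Let $\theta$ be that word.

*Step 3: Placing $L$.*

Consider the solid torus

$$W=\{\zeta=e^{2\pi it}(2+\eta):\ |\eta|\le1\},$$

with coordinates $(\eta,t)$. After the surgery its core bounds a disc: take the annulus $\{\zeta=\rho e^{2\pi it},\ 0<\rho\le2\}$ outside the filling torus, and cap it with a meridian disc. The curve $\eta=i/2$ misses this disc. Hence $W$ is unknotted in $S^3$, and its coordinates give the zero framing.

In the $\eta$-plane, $\partial_x$ has direction $e^{-2\pi it}$, so it makes one full turn. Orient $S^3$ so that it gives the core of $W$ the framing $+1$.

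Place $L$ in $W$ as a closed braid. A constant direction in the $\eta$-plane gives a component $K$ its blackboard framing $\operatorname{wr}(K)$. The vector $\partial_x$ makes one extra positive turn on each strand, so it gives the framing $\operatorname{wr}(K)+n(K)$.

Now apply Step 1 to the closed braid $K_0\cup L$. By Lemma 1, the tube around $K_0$ can be removed and glued back with meridian $\lambda_0+\mu_0$. This gives the required total foliation of $S^3$. ∎

## 4. The spin structure

Let $\tau$ be a total plane field on a closed 3-manifold $M$. We may assume that $M$ is connected, and we orient it by $\tau$.

**Proposition 6.** *The manifold $M$ has a total foliation that contains a tube and induces the same orientation and spin structure as $\tau$.*

*Proof.* Let $p=2n-1$ be a positive odd integer. The closure of the $n$-strand braid $\sigma_1\cdots\sigma_{n-1}$ is an unknot. Proposition 5 makes it the core of a tube with framing $p$. The exterior $P_p$ of this tube is a totally foliated solid torus with standard boundary. Its meridian is the zero-framed longitude of the unknot, which is $\lambda+p\mu$ or $\lambda-p\mu$.

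Choose a link $L$ as in (K) for the spin structure of $\tau$. Apply (A) and Proposition 5 to the union of $L$ and one extra knot. We get a total foliation of $S^3$ with odd-framed tubes along all components. After reversing one coorientation if necessary, its coframe is positively oriented. Remove the tubes along $L$ and call the remainder $E$. It still contains the extra tube.

The surgery coefficients are even and the framings are odd. So on each torus of $\partial E$, the slope to be filled is $\lambda+q\mu$ with $q$ odd. Attach $P_{|q|}$ by the identity of $H$ or by the swap, whichever sends its meridian to this slope. The result is a total foliation $\gamma$ of $M$.

Write $\gamma=g\tau$. On $E$, both coframes induce the spin structure of $S^3$, so $g$ is trivial on $\pi_1(E)$. Since $\pi_1(E)\to\pi_1(M)$ is onto, $g$ is trivial on $\pi_1(M)$. ∎

## 5. The degree

A *plug* is a total foliation $\beta$ of $V$ that agrees with $\alpha$ near $\partial V$ and contains a tube in its interior. Write $\beta=g\alpha$, with $g=I$ near $\partial V$. Since $\pi_1(\partial V)\to\pi_1(V)$ is onto, $g$ has a lift to the universal cover of $GL_3^+(\mathbb R)$ that equals $1$ near $\partial V$. Let $d(\beta)$ be the degree of this lift relative to the boundary.

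We can *insert* a plug into any tube, replacing $\alpha$ by $\beta$. Inside the tube, the map comparing the new coframe with the old one is $g$ conjugated by a relabelling and rescaling of the three forms. Outside, it is $I$.

This conjugation does not affect the degree. Indeed, the conjugating matrix deforms to a constant matrix in $O(3)=\{\pm I\}\cdot SO(3)$, and $SO(3)$ is connected. So insertion preserves the spin structure and changes the degree by $\pm d(\beta)$, according to the orientation of the tube's coordinates. Composing these coordinates with the swap reverses their orientation. Thus **either sign can be achieved, and a tube remains after insertion**.

**Lemma 7.** *There is a total foliation $\gamma$ of $S^3$ with unknotted tubes $U_+$ and $U_-$ of framings $+1$ and $-1$.*

*Proof.* Apply Proposition 5 to the trivial two-strand braid. We get tubes $U_+$ and $U$ along an unlink, both with framing $+1$. The exterior $P$ of $U$ is a solid torus with longitude $\lambda$, and it contains $U_+$ inside a ball.

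By Lemma 2, some diffeomorphism $f:P\to U$ is an isomorphism near the boundary. Using the swap, choose $f$ to reverse orientation. Replace the total foliation in $U$ by the image under $f$ of the one in $P$. Then $U_-=f(U_+)$ is an unknotted tube with framing $-1$. ∎

**Lemma 8.** *There are plugs $\beta_+,\beta_-$ such that $\pm d(\beta_+)\pm d(\beta_-)=1$ for some choice of the two signs.*

*Proof.* Regard $S^3$ as the unit quaternions. Left and right multiplication by $e^{2\pi it}$ are the two Hopf actions. Their orbits are unknots. Distinct orbits have linking number $+1$ for one action, called $\rho_+$, and $-1$ for the other, called $\rho_-$.

Take $\gamma$ from Lemma 7. Choose left- and right-invariant orthonormal coframes that agree at $1$ and have the orientation of $\gamma$. Name them $\tau_+,\tau_-$ so that $\tau_\pm$ is $\rho_\pm$-invariant. They differ by the adjoint representation $S^3\to SO(3)$, which is the universal covering. Therefore

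$$\deg(\gamma,\tau_+)-\deg(\gamma,\tau_-)=\pm1 .$$

It suffices to show that each term on the left is, up to sign, the degree of a plug. We treat $\tau_+$. The other case is identical, with the roles of $U_+$ and $U_-$ exchanged.

The core of $U_+$ and an orbit of $\rho_+$, framed by nearby orbits, are isotopic framed knots. By uniqueness of tubular neighbourhoods, we may isotope $\gamma$ so that, near $U_+$, the tube's coordinates carry translation in $t$ to $\rho_+$. The exterior $P$ of $U_+$ is then equivariantly diffeomorphic to $D^2\times\mathbb R/\mathbb Z$.

The diffeomorphism $f:V\to P$ of Lemma 2 can be chosen equivariant. Indeed, by Lemma 1 it is equivariant on a collar, where it has the form $(p,t)\mapsto(f_0(p),t+v(p))$. The circle-valued function $v$ has degree zero because meridian goes to meridian. So $v$ extends over the disc, and $f_0$ extends to a diffeomorphism of the disc.

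Let $\gamma'$ equal $\gamma$ on $U_+$ and $f_*\alpha$ on $P$. This total foliation is $\rho_+$-invariant, so it has an invariant defining coframe. The map comparing that coframe with $\tau_+$ factors through $S^3/\rho_+=S^2$. It is null-homotopic because $\pi_2(GL_3^+(\mathbb R))=0$.

Finally, $\beta_+=f^*\gamma$ is a plug, since $P$ contains $U_-$. Inserting it into $\gamma'$ gives back $\gamma$. Hence

$$\deg(\gamma,\tau_+)=\deg(\gamma,\gamma')=\pm d(\beta_+).\qquad∎$$

**Proof of the Theorem.** Given $\tau$, take the total foliation $\gamma$ of Proposition 6. Inserting $\beta_+$ and then $\beta_-$, with suitable signs, changes $\deg(\gamma,\tau)$ by $+1$ or by $-1$, as we choose. This preserves the spin structure and leaves a tube, so it can be repeated. After finitely many steps the degree is zero. By (H), the resulting total foliation is homotopic to $\tau$. ∎
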